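\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage{natbib}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{{\bf 1}}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}

\title{Rumor processes on $\N$ in ergodic and renewal environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the firework rumor process, with i.i.d.\ radii distributed as $R$, when the individuals occupy an arbitrary stationary ergodic set of sites of density $p$. We determine exactly which laws of $R$ let the rumor survive in every such environment. In particular $p\liminf_k kP(R\ge k)>1$ suffices, which proves a conjecture of Gallo and Garcia. For tails that do not exceed the critical window, we determine which laws let it survive in some environment. If $P(R\ge k)=a/(k+b)$, the survival probability is $(ap-1)^+/b$ whatever the environment.

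For renewal environments with an arbitrary gap $T$, possibly of infinite mean, we give explicit necessary and sufficient conditions for survival under a mild assumption on $R$. In the critical window they reduce to $E[T\log T]<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The probabilistic study of rumors goes back to the homogeneously mixing models of \cite{DK} and \cite{MT}. A spatial model with long range transmission was proposed by \cite{JMZ}. In their firework process (FP), each informed site of $\N$ informs the sites lying within a random radius to its right. In their reverse firework process (RFP), each site looks for the information within a random radius to its left.

With one individual per site and i.i.d.\ radii distributed as $R$, \cite{GGJR} proved that the FP survives with probability
\begin{equation}\label{eq:GGJR}
\Big(1+\sum_{j\ge1}\prod_{i=0}^{j-1}\alpha_i\Big)^{-1},\qquad \alpha_i:=P(R\le i).
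\end{equation}
Convergence of this series is a discrete counterpart of the covering condition of \cite{Shepp}. The formula also applies when sites are occupied independently, a setting studied as well by \cite{BZ}. \cite{GGJR} asked what happens when the occupied sites, which we call the \emph{environment}, are dependent.

Two dependent cases have been treated. For a Markov environment of density $p$, \cite{ARS} showed that the rumor dies out if $p\limsup kP(R\ge k)<1$ and can survive if $p\liminf kP(R\ge k)>1$. For a renewal environment with gap $T$ and $p=1/ET$, \cite{GG} expressed the survival probability through a series of generating functions and extended the first statement. They obtained the second under a coupling condition, which excludes polynomial gap tails, and conjectured that this condition is unnecessary. These explicit criteria leave open the critical case $kP(R\ge k)\to1/p$. A survey is given in \cite{JMR}.\\

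The aim of this paper is to treat all stationary ergodic environments, with no renewal structure and no mixing assumption, and to include the critical case. We prove the conjecture of \cite{GG} in this generality and extend \eqref{eq:GGJR} to a formula that holds in every environment for a two-parameter family of radii (Theorem \ref{theo:prob}). We then give a necessary and sufficient condition for survival in \emph{every} environment of density $p$ (Theorem \ref{theo:all}) and, under a one-sided bound on the tail of $R$, for survival in \emph{some} such environment (Theorem \ref{theo:some}). Between these two conditions the answer depends on the environment, and Theorem \ref{theo:ren} gives it explicitly in the renewal case. Our starting point is the duality between the FP and a house of cards process, which is due to \cite{GGJR} and \cite{GG}. In a general environment the dual does not renew, and we replace renewal theory by drift identities and a multiscale entropy inequality.

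\section{Models and main results}

Throughout, $(R_i)_{i\in\Z}$ are independent copies of an $\N$-valued variable $R$ with $\alpha_0\in(0,1)$. For $k\ge1$ we put
\[
f(k):=P(R\ge k)=1-\alpha_{k-1},\qquad \varphi(k):=-\log\alpha_{k-1}.
\]
Both functions are nonincreasing and tend to $0$. For $p\in(0,1]$ and $x\ge0$ let
\[
\mu_p(x):=\sum_{n\ge x}\prod_{i=x}^{n-1}\alpha_i^{\,p}=\sum_{n\ge x}\exp\Big(-p\sum_{k=x+1}^n\varphi(k)\Big),
\]
so that \eqref{eq:GGJR} equals $1/\mu_1(0)$. We use the conventions $1/0=\infty$ and $1/\infty=0$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means that the ratio lies between two such constants.

An environment is a $\{0,1\}$-valued sequence $\xi$, independent of the radii, where $\xi_i=1$ means that site $i$ is occupied. It is an \emph{ergodic environment of density $p$} if $(\xi_i)_{i\in\Z}$ is stationary and ergodic with $P(\xi_0=1)=p>0$. It is a \emph{renewal environment with gap $T$} if the occupied sites are $0=S_0<S_1<\cdots$, where the $T_j=S_j-S_{j-1}$ are independent copies of $T$.

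\subsection{The Firework process}

For $i\le j$, write $i\to j$ if there are sites $i=i_0<\dots<i_r=j$, $r\ge0$, with $i_{l+1}-i_l\le\xi_{i_l}R_{i_l}$ for all $l<r$. This says that a rumor started at $i$ reaches $j$, and it implies $i\to j'$ for $i\le j'\le j$. Write $i\to\infty$ if $i\to j$ for all $j\ge i$. The survival event is
\[
\A:=\{0\to\infty\},
\]
and we say that the rumor \emph{survives} if $P(\A)>0$.

If $ET=1/p<\infty$, the renewal environment is the stationary renewal process conditioned on $\xi_0=1$, and the stationary process is an ergodic environment of density $p$. Since $\A\subset\{\xi_0=1\}$, the rumor survives in both or in neither.

\begin{theo}\label{theo:prob}
The following holds in every ergodic environment of density $p$.
\begin{enumerate}[(i)]
\item If $p\liminf_k kf(k)>1$, then $P(\A)>0$.
\item For every $b>0$,
\[
\frac{p\inf_{k\ge1}(k+b)f(k)-1}{b}\le P(\A)\le\frac{\big(p\sup_{k\ge1}(k+b)f(k)-1\big)^+}{b}.
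\]
In particular, if $f(k)=a/(k+b)$ for all $k\ge1$, with $0<a<b+1$, then
\[
P(\A)=\frac{(ap-1)^+}{b}.
\]
\end{enumerate}
\end{theo}

For renewal environments, item (i) is the conjecture of \cite{GG}. For independent environments the last formula follows from \eqref{eq:GGJR} by a hypergeometric summation, and an instance is computed in \cite{GR}. The point here is that the dependence in $\xi$ has no effect on it.

The optimal form of item (i) is a uniform version of the convergence of the series in \eqref{eq:GGJR}. It needs no assumption on $R$.

\begin{theo}\label{theo:all}
For $p\in(0,1)$ the following are equivalent.
\begin{enumerate}[(a)]
\item The rumor survives in every ergodic environment of density $p$.
\item The rumor survives in every renewal environment with $ET=1/p$.
\item $\sup_{x\ge1}\mu_p(x)/x<\infty$.
\end{enumerate}
\end{theo}

In the other direction, no arrangement of the individuals does better than the independent one, as long as the tail of $R$ is not above the critical window.

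\begin{theo}\label{theo:some}
Let $p\in(0,1]$ and assume that, for some $C$,
\begin{equation}\label{eq:window}
f(k)\le\frac1{pk}\Big(1+\frac{C}{\log k}\Big),\qquad k\ge2.
\end{equation}
There is an ergodic environment of density $p$ in which the rumor survives if, and only if, $\mu_p(0)<\infty$.
\end{theo}

For renewal environments we can decide survival for each gap law. Let $m(k):=E[\min(T,k)]$ and
\[
H(x):=\sum_{n\ge x}\exp\Big(-\sum_{k=x+1}^n\frac{f(k)}{m(k)}\Big).
\]

\begin{theo}\label{theo:ren}
Consider a renewal environment with an arbitrary gap $T$.
\begin{enumerate}[(i)]
\item If $kf(k)$ is bounded, the rumor survives if, and only if, $EH(T)<\infty$.
\item If $kf(k)$ is unbounded and $kf(k)\le C\,lf(l)$ for all $k\le l$, the rumor survives if, and only if, $E[1/f(T)]<\infty$.
\end{enumerate}
\end{theo}

The two items cover every $R$ for which $kf(k)$ is eventually monotone. Together, the theorems give the following phase diagram.

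\begin{coro}\label{coro}
Let $p\in(0,1)$, $\theta>0$, $a\in\mathbb R$, and suppose that $f(k)=\frac1{pk}\big(\theta+\frac a{\log k}\big)$ for large $k$.
\begin{enumerate}[(i)]
\item If $\theta>1$, the rumor survives in every ergodic environment of density $p$.
\item If $\theta<1$, or if $\theta=1$ and $a\le1$, it survives in none of them.
\item If $\theta=1$ and $a>1$, it survives in a renewal environment with $ET=1/p$ if, and only if, $E[T\log T]<\infty$.
\end{enumerate}
\end{coro}

We illustrate the results with two examples.

\begin{ex}\label{ex:inf}
Let $f(k)\asymp k^{-\beta}$ with $0<\beta<1$. By Theorem \ref{theo:ren}(ii), the rumor survives in a renewal environment if, and only if, $ET^\beta<\infty$. Thus it can survive in a population of density zero.
\end{ex}

\begin{ex}\label{ex:help}
Condition \eqref{eq:window} cannot be dropped from Theorem \ref{theo:some}, nor weakened to $f(k)\le C/k$. Let $x_1=2$ and $x_{j+1}\ge2^{j+1}x_j$. Put $P(T=x_j)=2^{-j}/(x_j-1)$ and give the remaining mass to $1$. Then $ET=2$, and $m(k)\le2-2^{-j-2}$ for $k\le x_{j+1}$. Let $g(k)=2-2^{-j-3}$ for $2^jx_j<k\le x_{j+1}$, $j\ge1$, let $g(k)=4$ for all other $k$, and define
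\[
f(k):=\min\Big\{\frac12,\ \sup_{i\ge k}\frac{g(i)}i\Big\}\le\frac4k .
\]
For $k\ge8$, the ratio $f(k)/m(k)$ is at least $2/k$ on $(x_j,2^jx_j]$ and at least $(1+2^{-j-4})/k$ on $(2^jx_j,x_{j+1}]$. Hence, for large $j$, the function $\omega(n):=\exp(-\sum_{k\le n}f(k)/m(k))$ satisfies
\[
\sum_{x_j<n\le x_{j+1}}\omega(n)\le Cx_j\omega(x_j),\qquad (x_{j+1}+1)\omega(x_{j+1})\le\tfrac23(x_j+1)\omega(x_j).
\]
So $H(x_j)\le Cx_j$, and the rumor survives by Theorem \ref{theo:ren}(i).

On the other hand, $f(k)\le(2-2^{-j-3})/k$ on $(2^jx_j,x_{j+1}/4]$. Therefore, at $n=x_{j+1}$ we have $n\prod_{i<n}\alpha_i^{1/2}\ge c_j\,n^{2^{-j-4}}$, where $c_j>0$ depends only on $j$ and $x_j$. Choose each $x_{j+1}$ so that this is at least $1$. A nonincreasing summable sequence is $o(1/n)$, so $\mu_{1/2}(0)=\infty$. The rumor thus dies out in the independent environment of density $1/2$, but survives in a renewal environment of the same density.
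\end{ex}

\subsection{The Reverse Firework process}

Here site $0$ is informed, and an occupied site $n\ge1$ becomes informed if some $j\in\N$ with $n-R_n\le j<n$ is informed. Let $N(n)$ be the final number of informed sites in $\{1,\dots,n\}$.

\begin{theo}\label{theo:rfp}
In any ergodic environment, $N(n)/n$ converges almost surely to the survival probability of the FP in the reflected environment $(\xi_{-i})_{i\in\Z}$.
\end{theo}

Reflection preserves ergodicity and density. Hence Theorems \ref{theo:prob}--\ref{theo:some} also describe the final proportion of spreaders in the RFP. For instance, it equals $(ap-1)^+/b$ when $f(k)=a/(k+b)$.

\section{The dual process}\label{sec:dual}

Consider first an ergodic environment. For $x<n$ let
\[
D^n_x:=\min\{k\ge1:x+k\to n\}.
\]
This variable is determined by the sites in $(x,n)$, and
\begin{equation}\label{eq:dual}
x\to n\iff\xi_xR_x\ge D^n_x,\qquad
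D^n_{x-1}=\begin{cases}1&\text{if }x\to n,\\ D^n_x+1&\text{otherwise.}\end{cases}
\end{equation}
Since $j\to n+1$ implies $j\to n$ for $j\le n$, the variable $D_x^n$ increases with $n$. Its limit is $D_x:=\inf\{k\ge1:x+k\to\infty\}$, and \eqref{eq:dual} remains true for $n=\infty$. We abbreviate $D^n=D^n_0$ and $D=D_0$.

The pair $(\xi_i,R_i)_{i\in\Z}$ is stationary and ergodic. So $D<\infty$ a.s.\ if $P(\A)>0$, and $D=\infty$ a.s.\ otherwise. Moreover $D^n_{-\ell}$ has the law of $D^{n+\ell}$, whence
\begin{equation}\label{eq:mono}
Eg(D^n_{-\ell})\ge Eg(D^n)\qquad\text{for all nondecreasing $g$ and all $\ell,n\ge1$.}
\end{equation}
Write $P_\xi$ for probability given $\xi$, and put $s(z):=P_\xi(z\to\infty)$ and $\pi(k):=P(D=k)$.

\begin{lemma}\label{lem:dual}
In any ergodic environment the following holds.
\begin{enumerate}[(i)]
\item $E[\xi_0D^nf(D^n)]\le1$ for all $n\ge1$.
\item If $P(\A)>0$, then $\pi$ is nonincreasing, $\pi(1)=P(\A)$, and for $L\ge1$
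\[
E[\xi_0Df(D);D\ge L]=P(D\ge L)+(L-1)\pi(L).
\]
\item For $y<z$, $\ P_\xi(y+D_y=z)=s(z)\exp\big(-\sum_{y<j<z}\xi_j\varphi(z-j)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, $D^n_{-1}-D^n=1-D^n\one\{\xi_0R_0\ge D^n\}$, and $R_0$ is independent of $(\xi_0,D^n)$. So (i) follows from \eqref{eq:mono}.

For (ii), $\{D=1\}=\{1\to\infty\}$, and $\pi(k+1)=P(D_{-1}=k+1)=\pi(k)-f(k)E[\xi_0;D=k]$. Multiply $\pi(k)-\pi(k+1)$ by $k$ and sum by parts over $k\ge L$. The boundary term vanishes because $\pi$ is monotone and summable. (For $L=1$ this is the recurrence formula of \cite{Kac}.)

For (iii), \eqref{eq:dual} shows that $y+D_y=z$ exactly when $z\to\infty$ and $\xi_jR_j<z-j$ for all $y<j<z$. These events are independent under $P_\xi$.
\end{proof}

When $\xi\equiv1$ and $P(\A)>0$, summing (iii) over $z$ gives \eqref{eq:GGJR}. In a renewal environment the corresponding formula involves
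\[
V(x):=\sum_{k\ge0}E\prod_{j=1}^k\big(1-f(x+S_j)\big),\qquad x\ge0.
\]
The function $V$ is nondecreasing, and
\begin{equation}\label{eq:V}
V(x)=1+E[(1-f(x+T))V(x+T)],\qquad V(x)\ge1/f(x+1).
\end{equation}

\begin{lemma}\label{lem:ren}
In any renewal environment, $P(\A)=1/V(0)$. If $ET<\infty$, then
\begin{equation}\label{eq:GG}
ET\cdot V(x)=\sum_{n\ge0}E\exp\Big(-\sum_{y=1}^n\xi_y\varphi(x+y)\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge0$ let $C_k:=\{R_{S_j}<S_k-S_j\text{ for all }j<k\}$. Reversing the order of the first $k$ gaps shows that $\sum_kP(C_k)=V(0)$. On $C_k$, no $C_l$ with $l>k$ occurs if, and only if, $S_k\to\infty$ in the sense of the relation $\to$. The latter event is independent of $C_k$ and has probability $P(\A)$. Summing over the last $k$ for which $C_k$ occurs,
\[
\sum_kP(C_k)P(\A)=P(\text{finitely many $C_k$ occur}).
\]
If $V(0)=\infty$ this forces $P(\A)=0$. Otherwise the right side is $1$ by the Borel--Cantelli lemma. For \eqref{eq:GG}, group the terms with $S_k\le n<S_{k+1}$ and use that $T_{k+1}$ is independent of $S_1,\dots,S_k$.
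\end{proof}

The series \eqref{eq:GG} with $x=0$ is the one found by \cite{GG}; see item (1) of Section \ref{sec:disc}.

\section{Proofs}

\subsection{Firework process in an ergodic environment}

\begin{proof}[Proof of Theorem \ref{theo:prob}]
If $P(\A)=0$, then $D^n\uparrow\infty$ a.s. Lemma \ref{lem:dual}(i) and Fatou's lemma give $p\liminf kf(k)\le1$, which proves (i).

Since $P(0\to n)=E[\xi_0f(D^n)]$, Lemma \ref{lem:dual}(i) also gives
\[
p\inf_k(k+b)f(k)\le E[\xi_0(D^n+b)f(D^n)]\le1+bP(0\to n).
\]
Letting $n\to\infty$ yields the lower bound in (ii). If $P(\A)>0$, Lemma \ref{lem:dual}(ii) with $L=1$ gives
\[
1+bP(\A)=E[\xi_0(D+b)f(D)]\le p\sup_k(k+b)f(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:all}]
We have already seen that (a) implies (b).

\smallskip
\emph{(b) implies (c).} Suppose that (c) fails, and let $m=1/p>1$. The laws $q$ on $\{1,2,\dots\}$ with mean $m$ form a complete metric space for the distance $\sum_tt|q(t)-q'(t)|$, in which finitely supported laws are dense. As a function of $q$, $V(0)$ is a sum of nonnegative continuous functions, so the sets $\{V(0)>M\}$ are open. We show that they are dense. Baire's theorem then provides a law with $V(0)=\infty$, and (b) fails by Lemma \ref{lem:ren}.

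Fix a finitely supported $q$ and a small $\eta\in(0,1/4]$. For a large even $x$, let $T$ have law
\[
(1-r-r')q+r\delta_x+r'\delta_1,\qquad r=\frac\eta x,\quad r'=r\,\frac{x-m}{m-1}.
\]
This law has mean $m$ and lies within $C\eta$ of $q$, with $C$ depending only on $m$. Also $ET^2\le x/2$ for large $x$. The inequality of \cite{Lorden} states that the expected overshoot of $(S_j)$ over any level is at most $ET^2/ET$. With Wald's identity it gives
\[
\sum_{y=1}^nP(\xi_y=1)\le pn+p^2ET^2\le p(n+x/2),\qquad n\ge1.
\]
As $\varphi$ is nonincreasing, summation by parts yields
\[
\sum_{y=1}^nP(\xi_y=1)\varphi(x+y)\le p\sum_{y=1}^n\varphi(x+y)+\frac{px}2\varphi(x+1)\le p\sum_{k=x/2+1}^{x+n}\varphi(k).
\]
By \eqref{eq:GG} and Jensen's inequality, $mV(x)\ge\mu_p(x/2)-x/2$. By \eqref{eq:V},
\[
V(0)\ge\alpha_0\,\frac{\eta}{x}\,V(x)\ge\alpha_0\,p\,\eta\,\frac{\mu_p(x/2)-x/2}{x}.
\]
Since (c) fails, the right side exceeds $M$ for arbitrarily large even $x$. This proves density.

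\smallskip
\emph{(c) implies (a).} We first show that (c) improves itself, as is usual for conditions of Hardy type. Let $w(n):=\prod_{i<n}\alpha_i^p$ and $U(x):=\sum_{n\ge x}w(n)$. By (c), $U(x)\le C_0xw(x)$ with $C_0\ge1$. So $U(x+1)\le(1-\frac1{C_0x})U(x)$, and $U(y)\le(x/y)^{1/C_0}U(x)$ for $y\ge x$. For integers $\lambda\ge2$ it follows that
\[
\lambda x\,w(2\lambda x)\le U(\lambda x)\le(2/\lambda)^{1/C_0}\,2C_0x\,w(2x).
\]
Thus, for a large enough $L=2\lambda$, we have $p\sum_{2x<k\le Lx}\varphi(k)\ge\log(2L)$ for all $x\ge1$. Since $f(k)\sim\varphi(k)$, there is $p'\in(0,p)$ such that $p'\sum_{2x<k\le Lx}f(k)\ge\log(3L/2)$ for large $x$.

Put $M:=2\log(3L/2)/p'$ and $\tilde f(k):=\min\{f(k),M/k\}$. For large $x$,
\[
p'\sum_{x<k\le Lx}\tilde f(k)\ge\log(3L/2).
\]
Indeed, either $\tilde f=f$ on $(2x,Lx]$, or $\tilde f(k)=M/k$ for some $k$ in this interval, and then the sum is at least $(k-x)M/k\ge M/2$. Splitting the following series at the points $L^ix$, we conclude that
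\[
G(x):=\sum_{n\ge x}\prod_{k=x+1}^n\big(1-p'\tilde f(k)\big)\le C_1x,\qquad x\ge1.
\]
The function $G$ is nondecreasing, and $G(x+1)-G(x)=p'\tilde f(x+1)G(x+1)-1$.

Now take an ergodic environment of density $p$. Let $B:=2MC_1$ and $Y:=\xi_0+\dots+\xi_{-\ell+1}$. By the ergodic theorem we can fix $\ell$ so that $B\,E(p'\ell-Y)^+\le\ell/2$. Put $\beta(x):=\tilde f(x+\ell)G(x+2\ell)\le B$. By monotonicity of $\tilde f$ and $G$,
\[
G(x+2\ell)-G(x+\ell)\le\ell\,(p'\beta(x)-1).
\]
Condition on $\xi$ and on the radii at positive sites, and suppose that $D^n=x$. Always $D^n_{-\ell}\le x+\ell$. Moreover $D^n_{-\ell}\le\ell$ as soon as one of the $Y$ individuals in $(-\ell,0]$ has radius at least $x+\ell$. This has conditional probability at least
\[
r:=1-(1-\tilde f(x+\ell))^Y,\qquad\text{where}\quad Y\tilde f(x+\ell)-\ell^2\tilde f(x+\ell)^2\le r\le\ell\tilde f(x+\ell).
\]
So the conditional mean of $G(D^n_{-\ell}+\ell)-G(D^n+\ell)$ is at most
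\[
G(x+2\ell)-G(x+\ell)-r\big(G(x+2\ell)-G(2\ell)\big)\le-\ell+B(p'\ell-Y)^++C_\ell/x,
\]
with $C_\ell$ independent of $x$ and $n$. Taking expectations and using \eqref{eq:mono}, we get $C_\ell E[1/D^n]\ge\ell/2$ for all $n$. Hence $P(D<\infty)>0$, that is, $P(\A)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:some}]
By \eqref{eq:window}, $f(k)\le\varphi(k)\le C/k$. In particular $\prod_{k\le n}(1-pf(k))\asymp\prod_{i<n}\alpha_i^p$. If $\mu_p(0)<\infty$, the rumor therefore survives in the i.i.d.\ environment, by \eqref{eq:GGJR} applied to the radii $\xi_iR_i$.

Conversely, suppose that $P(\A)>0$ in some ergodic environment of density $p$. Let $\rho_n:=P(2^n\le D<2^{n+1})$, so that $\sum_{n\ge0}\rho_n=1$ and $\rho_0=P(\A)$. We shall prove that
\begin{equation}\label{eq:goal}
\rho_n\ge c\,2^n\exp\Big(-p\sum_{k<2^n}\varphi(k)\Big).
\end{equation}
Summing over $n$ then gives $\mu_p(0)<\infty$ by Cauchy condensation. Jensen's inequality cannot be applied directly to Lemma \ref{lem:dual}(iii), because $\log s$ need not be integrable. We apply it one scale at a time, with weights that discount the unfavorable parts of the environment.

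Below, $K=2^n$, $v_i:=\xi_i-p$ and $\Lambda_n:=\sum_{K\le i<2K}\varphi(i)\le C$. Constants do not depend on $n$ unless we say so.

\smallskip
\emph{Step 1: correlation between $D$ and the environment.} Let $I_n:=E[v_0;D<2K]$. By Lemma \ref{lem:dual}(ii) and \eqref{eq:window},
\[
p\,P(D\ge2K)\le E[\xi_0;D\ge2K]+C\,E[1/\log D;D\ge2K].
\]
Since $Ev_0=0$, this says that $I_n\le C\,E[1/\log D;D\ge2^{n+1}]$. There are at most $\log_2D$ indices $n\ge0$ with $2^{n+1}\le D$, so
\begin{equation}\label{eq:I}
\sum_{n\ge0}I_n^+<\infty.
\end{equation}

\emph{Step 2: an exact recursion.} For $x\in\Z$ define the following functions of $\xi$:
\begin{align*}
Q_n(x)&:=P_\xi(K\le D_{x-K}<2K),\\
Z_n(x)&:=\sum_{z=x}^{x+K-1}s(z)\exp\Big(-\sum_{j<z}\xi_j\big[\varphi(z-j)-\varphi(x-j)\one\{x-j\ge K\}\big]\Big).
\end{align*}
The terms of the inner sum with $j\le x-K$ are nonpositive, and by telescoping they add up to at least $-\Lambda_n$. The other terms are those of Lemma \ref{lem:dual}(iii) with $y=x-K$. Hence
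\begin{equation}\label{eq:QZ}
Q_n(x)\le Z_n(x)\le C\,Q_n(x).
\end{equation}
Define two absolutely summable kernels on $\Z$ by
\[
\kappa_0(i):=\varphi(i)\one\{K\le i<2K\},\qquad\kappa_1(i):=\varphi(i)\one\{i\ge K\}-\varphi(i-K)\one\{i\ge3K\}.
\]
Subtracting the exponents at levels $n+1$ and $n$, we find that the difference does not depend on $z$ within each half of $[0,2K)$. This gives
\begin{equation}\label{eq:rec}
Z_{n+1}(0)=\sum_{h=0,1}Z_n(hK)\,e^{-A_h},\qquad A_h:=\sum_i\kappa_h(i)\,\xi_{hK-i}.
\end{equation}
Let $\kappa:=(\kappa_0+\kappa_1)/2$, which vanishes for $i<K$. Since $\varphi$ is monotone and $\varphi(i)\le C/i$, telescoping gives
\begin{equation}\label{eq:kappa}
\sum_i\kappa(i)=\Lambda_n,\qquad\sum_{i\ge2^jK}|\kappa(i)|\le C2^{-j}\ \ (j\ge0),\qquad\sum_i|\kappa(i+1)-\kappa(i)|\le\frac CK.
\end{equation}

\emph{Step 3: the weights.} Put $W_0:=Q_0$ and
\[
W_{n+1}(x):=\tfrac12\big(W_n(x)+W_n(x+K)\big)+Q_{n+1}(x).
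\]
Explicitly, $W_n(0)=\sum_{l=0}^n2^{l-n}\sum_{0\le r<2^{n-l}}Q_l(r2^l)$, so $u_n:=EW_n(0)=\rho_0+\dots+\rho_n$ lies in $[\rho_0,1]$. We claim that
\begin{equation}\label{eq:cov}
E\Big[W_n(0)\sum_i\kappa(i)v_{-i}\Big]\le\varepsilon_n:=CI_n^++C\sum_{l\ge0}2^{-|l-n|}\rho_l.
\end{equation}
Note that $\sum_n\varepsilon_n<\infty$ by \eqref{eq:I}.

To prove \eqref{eq:cov}, let $b_l(y):=\sum_i\kappa(i)E[v_{-i};2^l\le D_y<2^{l+1}]$. The left side of \eqref{eq:cov} is the sum over $l\le n$ of the average of $b_l((r-1)2^l)$ over $0\le r<2^{n-l}$. By stationarity,
\[
b_l(y)=\sum_i\kappa(i-y)E[v_{-i};2^l\le D<2^{l+1}],
\]
so $|b_l(y+1)-b_l(y)|\le C\rho_l/K$ by \eqref{eq:kappa}. Replacing the average over $r$ by the average of $b_l(y)$ over $0\le y<K$ therefore costs at most $C2^{l-n}\rho_l$. After this replacement, the sum over $l$ equals
\begin{equation}\label{eq:avg}
\frac1K\sum_{y=0}^{K-1}\sum_i\kappa(i)\,E[v_0;D_{y+i}<2K].
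\end{equation}

Let $2^jK\le i<2^{j+1}K$ and $M:=2^{j+2}K$, so that $0<y+i<M$. We have $\{D_0<M\le D_{-1}\}=\{D_{-1}=M\}$. By stationarity, the event $\{D_{-1}<M\le D_0\}$ has the same probability $\pi(M)$. Hence the events $\{D_{y+i}<M\}$ and $\{D_0<M\}$ differ with probability at most $2M\pi(M)\le4\rho_{n+j+1}$, where we used that $\pi$ is nonincreasing. It follows that
\[
\big|E[v_0;D_{y+i}<2K]-I_n\big|\le2P(2K\le D<M)+4\rho_{n+j+1}\le6\sum_{l=n+1}^{n+j+1}\rho_l.
\]
By \eqref{eq:kappa}, the quantity \eqref{eq:avg} is thus at most $\Lambda_nI_n+C\sum_{l>n}2^{n-l}\rho_l$. This proves \eqref{eq:cov}.

\smallskip
\emph{Step 4: the entropy inequality.} Both $W_n(x)$ and $Z_n(x)$ are comparable to $\sum_{z=x}^{x+K-1}s(z)$, with deterministic constants depending on $n$. Therefore
\[
\psi_n:=\frac1{u_n}E\Big[W_n(0)\log\frac{Z_n(0)}{W_n(0)}\Big]
\]
is finite, where terms with zero weight are read as $0$. By Jensen's inequality and \eqref{eq:QZ},
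\begin{equation}\label{eq:psi}
e^{\psi_n}\le EZ_n(0)/u_n\le C\rho_n.
\end{equation}
Write $Z,Q,W$ for the values of $Z_{n+1},Q_{n+1},W_{n+1}$ at $0$. Let $\bar W:=W-Q=\frac12(W_n(0)+W_n(K))$ and $t:=e^{\psi_n}$. Using $\log u\ge1-1/u$ twice, and then $Q\le Z$,
\begin{align*}
W\log\frac Z{tW}&=\bar W\log\frac Z{t\bar W}+\bar W\log\frac{\bar W}W+Q\log\frac Z{tW}\\
&\ge\bar W\log\frac Z{t\bar W}-Q+Q\Big(1-\frac{tW}Z\Big)\ \ge\ \bar W\log\frac Z{t\bar W}-tW.
\end{align*}
By \eqref{eq:rec} and the concavity of the logarithm,
\[
\bar W\log\frac Z{\bar W}\ge\sum_{h=0,1}\frac{W_n(hK)}2\Big(\log\frac{Z_n(hK)}{W_n(hK)}+\log2-A_h\Big).
\]
By stationarity, \eqref{eq:kappa} and \eqref{eq:cov}, we have $\frac12\sum_hE[W_n(hK)A_h]\le p\Lambda_nu_n+\varepsilon_n$. Taking expectations in the last two displays, we obtain
\[
u_{n+1}(\psi_{n+1}-\psi_n)\ge u_n(\log2-p\Lambda_n)-\varepsilon_n-u_{n+1}e^{\psi_n}.
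\]
Since $u_{n+1}-u_n=\rho_{n+1}$ and $u_{n+1}\ge\rho_0>0$, this and \eqref{eq:psi} give
\[
\psi_{n+1}-\psi_n\ge\log2-p\Lambda_n-C(\rho_n+\rho_{n+1}+\varepsilon_n).
\]
The last term is summable, so $\psi_n\ge n\log2-p\sum_{k<2^n}\varphi(k)-C$. With \eqref{eq:psi}, this is \eqref{eq:goal}.
\end{proof}

\subsection{Firework process in a renewal environment}

By Lemma \ref{lem:ren}, survival is equivalent to $V(0)<\infty$. By \eqref{eq:V}, this is equivalent to $EV(T)<\infty$. It also implies that $V$ is finite everywhere, since $V(0)\ge\alpha_0^kEV(S_k)\ge\alpha_0^kV(k)$.

\begin{proof}[Proof of Theorem \ref{theo:ren}(ii)]
The condition is necessary because $V(x)\ge1/f(x)$. Conversely, assume that $E[1/f(T)]<\infty$, and let
\[
h(x):=\sup_{k\ge x}\frac x{kf(k)}.
\]
Then $1/f\le h\le C/f$, the function $h$ is nondecreasing, and $h(x)/x$ decreases to $0$. In particular $h$ is subadditive, and
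\[
0\le h(x+T)-h(x)\le\min\{h(T),\,Th(x)/x\}.
\]
By dominated convergence, $Eh(x+T)\le h(x)+1/2$ for all $x$ beyond some $x_0$. Since $fh\ge1$, for such $x$ we get
\[
1+E[(1-f(x+T))\,2h(x+T)]\le2h(x).
\]
By induction, every partial sum of the series $V(x)$ is at most $2h(x)$ for $x\ge x_0$. As $V$ is monotone, $EV(T)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ren}(i)]
Put $\gamma(k):=f(k)/m(k)$, which is nonincreasing and at most $C/k$. Let $\omega(n):=\exp(-\sum_{k\le n}\gamma(k))$. Then $H(x)=\sum_{n\ge x}\omega(n)/\omega(x)$ is nondecreasing, and $\omega(x)\le C\omega(2x)$. Consequently $H(2x)\le CH(x)$ and $H(x)\ge cx$. Also $V(x)\ge cx$ by \eqref{eq:V}. If $ET=\infty$, both $EH(T)$ and $EV(T)$ are infinite. So assume that $ET<\infty$.

The series $V(x)$ is a sum over finite increasing paths from $x$, in which a step from $y$ to $y+t$ has weight $P(T=t)(1-f(y+t))$. Call this step \emph{short} if $t\le y$, and \emph{long} otherwise. Let $V^{(r)}(x)$ be the total weight of the paths with exactly $r$ long steps. We first show that
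\begin{equation}\label{eq:short}
V^{(0)}(x)\asymp H(x)\qquad\text{for large }x.
\end{equation}

Define
\[
\sigma(x):=E\Big[(1-f(x+T))\frac{\omega(x)}{\omega(x+T)};\,T\le x\Big].
\]
For $t\le x$, a Taylor expansion gives
\[
(1-f(x+t))\frac{\omega(x)}{\omega(x+t)}=1+t\gamma(x)-f(x)+O(e(x,t)),
\]
where
\[
e(x,t):=\frac{t^2}{x^2}+t\big(\gamma(x)-\gamma(x+t)\big)+f(x)-f(x+t).
\]
Telescoping shows that $\sum_{x\ge t}e(x,t)\le Ct$. Moreover $E[T;T\le x]=m(x)-xP(T>x)$ and $\gamma(x)m(x)=f(x)$, so the first order terms cancel:
\[
|\sigma(x)-1|\le CP(T>x)+CE[e(x,T);T\le x],\qquad\sum_{x\ge1}|\sigma(x)-1|\le C\,ET<\infty.
\]

Fix $x_0$ such that $\sigma\in[1/2,2]$ on $[x_0,\infty)$. Let $(X_k)$ be the Markov chain on $[x_0,\infty)$ which jumps from $x$ to $x+t$, for $t\le x$, with probability
\[
P(T=t)(1-f(x+t))\frac{\omega(x)}{\omega(x+t)\sigma(x)}\le CP(T=t).
\]
The chain is strictly increasing, so the products $\prod_{j<k}\sigma(X_j)$ lie between two positive constants. Therefore
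\[
V^{(0)}(x)=E_x\sum_{k\ge0}\frac{\omega(X_k)}{\omega(x)}\prod_{j<k}\sigma(X_j)\asymp E_x\sum_{k\ge0}\frac{\omega(X_k)}{\omega(x)}.
\]
The last expression is at most $H(x)$. For the lower bound, $\sum_{n\ge x}\omega(n)\le\sum_k\omega(X_k)(X_{k+1}-X_k)$, and the conditional means of the steps are bounded by $C\,ET$. This proves \eqref{eq:short}.

If $EV(T)<\infty$, then $V$ is finite everywhere, and \eqref{eq:short} with the monotonicity of $H$ gives $EH(T)<\infty$.

Conversely, let $EH(T)<\infty$. Take $C_1$ with $V^{(0)}\le C_1H$ on $[x_0,\infty)$, and $x_1\ge x_0$ with $C_1E[H(2T);T>x_1]\le1/2$. Suppose that $V^{(r)}\le C_12^{-r}H$ on $[x_1,\infty)$. Decomposing a path at its first long step, we get for $x\ge x_1$
\begin{align*}
V^{(r+1)}(x)&\le V^{(0)}(x)\sup_{y\ge x_1}E[V^{(r)}(y+T);T>y]\\
&\le C_1H(x)\cdot C_12^{-r}E[H(2T);T>x_1]\le C_12^{-r-1}H(x).
\end{align*}
By induction, $V\le2C_1H$ on $[x_1,\infty)$, and so $EV(T)<\infty$.
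\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Item (i) follows from Theorem \ref{theo:prob}. Item (ii) follows from Theorem \ref{theo:some}, because $\prod_{i<n}\alpha_i^p\asymp n^{-\theta}(\log n)^{-a}$. In item (iii), for large $k$,
\[
\gamma(k)=\frac1k\Big(1+\frac a{\log k}\Big)\Big(1+\frac{E(T-k)^+}{m(k)}\Big).
\]
If $E[T\log T]<\infty$, then $\sum_kE(T-k)^+/k<\infty$. Hence $\omega(n)\asymp n^{-1}(\log n)^{-a}$ and $H(x)\asymp x\log x$, so $EH(T)<\infty$.

Conversely, suppose that $EH(T)<\infty$, with $T$ unbounded. Let $\eta(x):=E[T;T\ge x]$ and $\tau(x):=\min\{\log x,1/\eta(x)\}$. For large $x$ and $x\le n\le xe^{\tau(x)}$ we have $\sum_{x<k\le n}\gamma(k)\le\log(n/x)+C$. So $H(x)\ge cx\tau(x)$, and $E[T\tau(T)]<\infty$. Since $\tau$ is nondecreasing,
\[
\min\{\eta(x)\log x,1\}=\tau(x)\eta(x)\le E[T\tau(T);T\ge x]\longrightarrow0.
\]
Thus $\tau(x)=\log x$ for large $x$, and $E[T\log T]<\infty$.
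\end{proof}

\subsection{Reverse Firework process}

\begin{proof}[Proof of Theorem \ref{theo:rfp}]
Let $\leadsto$ be the mirror image of $\to$, in which radii point to the left. Site $n\ge1$ is eventually informed if, and only if, $n\leadsto0$. For $n\ge\ell$,
\[
\one\{n\leadsto-\infty\}\le\one\{n\leadsto0\}\le\one\{n\leadsto n-\ell\}.
\]
Both bounds are stationary ergodic sequences in $n$. So the limit points of $N(n)/n$ lie a.s.\ between $P(0\leadsto-\infty)$ and $P(0\leadsto-\ell)$. Let $\ell\to\infty$.
\end{proof}

\section{Discussion and possible extensions}\label{sec:disc}

We close with a comment on earlier work and with the questions that remain open.

\begin{enumerate}
\item In the arXiv version of \cite{GG}, the reciprocal of the series \eqref{eq:GG} at $x=0$ is stated as the survival probability given $\xi_0=1$. By Lemma \ref{lem:ren}, it is the survival probability in the stationary renewal environment, which is smaller by the factor $ET$. This does not affect their conditions for survival and extinction when $ET<\infty$. However, Proposition 1 of that version, which asserts extinction whenever $ET=\infty$, fails in view of Example \ref{ex:inf}.

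\item Theorem \ref{theo:all} holds for every law of $R$, whereas Theorem \ref{theo:some} requires some hypothesis, by Example \ref{ex:help}. We do not know whether \eqref{eq:window} can be replaced by eventual monotonicity of $kf(k)$.

\item When $\mu_p(0)<\infty$ but $\mu_p(x)/x$ is unbounded, we have an explicit criterion only for renewal environments, and only under the assumptions of Theorem \ref{theo:ren}. It would be interesting to find the counterpart of the condition $E[T\log T]<\infty$ for a general ergodic environment.
\end{enumerate}

\end{document}
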